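# A one-matrix proof of the Moore–Russell bound on approximate representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moore and Russell proved that a finite group with no small nontrivial representation has no good low-dimensional approximate representation of small mean. We prove their theorem at full strength by writing the defect in terms of one block matrix and counting the dimension of one eigenspace. The proof uses no Fourier analysis and no theorem of representation theory. It also gives a stronger inequality, whose equality cases we determine.

## 1. The theorem and previous work

Let $G$ be a nontrivial finite group, and let $D$ be the least dimension of a nontrivial irreducible complex representation of $G$. Expectations are over independent uniform elements of $G$. We write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_{\rm op}$ for the operator norm. For $\psi:G\to\mathbb C^{d\times d}$, put
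$$
M=\mathbb E_x\,\psi(x),\qquad \Delta=\mathbb E_{x,y}\|\psi(xy)-\psi(x)\psi(y)\|_F^2 .
$$

**Theorem 1.** *Suppose that $\mathbb E_x\,\psi(x)^*\psi(x)=I$, as is the case when every $\psi(x)$ is unitary. Then*
$$
\Delta\ \ge\ 2d\left(1-\|M\|_{\rm op}^3-\sqrt{d/D}\right). \tag{1}
$$
*More precisely,*
$$
\Delta\ \ge\ 2d-2\operatorname{Re}\operatorname{tr}(M^*M^2)-\frac{2\,(d-\|M\|_F^2)^{3/2}}{\sqrt D}. \tag{2}
$$

Inequality (1) is the main theorem of Moore and Russell [MR, Theorem 1], including their extension to functions that are "unitary in expectation". They showed that scaled minors of irreducible representations attain it when $M=0$ and $d\le D$.

**Known proofs.** Moore and Russell expand the three copies of $\psi$ in a matrix-valued Fourier series and contract the resulting tensors by Schur orthogonality. They bound each Fourier coefficient using a Schmidt decomposition, Schur orthogonality again, and two applications of Cauchy–Schwarz. They then sum by Plancherel's identity. This Fourier method was developed further by Gowers and Hatami [GH] and remains in use; see [H, Lemma 4.11]. De Chiffre, Ozawa and Thom [DOT] prove related inverse and stability theorems using Stinespring dilation and spectral projections of an invariant operator.

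The shortest route to (1) that I can assemble from the literature uses the convolution inequality
$$
\|f*g\|_2\le D^{-1/2}\|f\|_2\|g\|_2\qquad(f,g\text{ of mean zero}).
$$
It is due to Gowers [G1] and Babai, Nikolov and Pyber [BNP], and its matrix-valued form appears in Mittal and Roy [MiR]. One subtracts the mean from $\psi$, checks that the mixed terms vanish, and applies Cauchy–Schwarz and the matrix-valued inequality. That inequality contains the difficulty. It can be proved from the nonabelian Plancherel theorem, as in the scalar case [G2, Lemma 13.4]. Alternatively, one can prove the scalar case by an eigenvalue multiplicity count and then lift it to matrices entry by entry.

**What is new.** The multiplicity count is due to Sarnak and Xue [SX], and Gowers [G1, Lemma 3.2] applied it to singular values of Cayley graphs. Our observation is that $\Delta=2d-2\operatorname{Re}\operatorname{tr}(A^*A^2)$ for a single block matrix $A$, to which the count applies directly. This removes the Fourier transform, the convolution inequality and the passage from scalars to matrices. The only tools left are Cauchy–Schwarz and the diagonalization of a Hermitian matrix.

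I have not found this proof in the literature, nor the optimal bound (2) with its equality cases (Section 3). Section 2 is the entire proof of Theorem 1, and the later sections are supplements.

## 2. Proof of Theorem 1

For a square matrix $X$, put $t(X)=\operatorname{tr}(X^*X^2)$. By Cauchy–Schwarz,
$$
|t(X)|\le\|X\|_F\|X^2\|_F\le\|X\|_{\rm op}\|X\|_F^2. \tag{3}
$$
Let $A$ be the block matrix with blocks
$$
A_{g,h}=\frac{\psi(gh^{-1})}{|G|}\qquad(g,h\in G),
$$
acting on functions $v:G\to\mathbb C^d$. Then $\|A\|_F^2=\mathbb E_x\|\psi(x)\|_F^2=d$.

**Step 1: the defect is a trace.** Substituting $x=gh^{-1}$ and $y=hk^{-1}$ gives
$$
t(A)=\sum_{g,h,k}\operatorname{tr}\big((A_{g,k})^*A_{g,h}A_{h,k}\big)
=\mathbb E_{x,y}\operatorname{tr}\big(\psi(xy)^*\psi(x)\psi(y)\big).
$$
By hypothesis, $\mathbb E_x\|\psi(x)Y\|_F^2=\|Y\|_F^2$ for every $Y$. So both $\psi(xy)$ and $\psi(x)\psi(y)$ have mean squared norm $d$, and expanding the square gives
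$$
\Delta=2d-2\operatorname{Re}t(A).
$$

**Step 2: split off the constants.** Every block row and every block column of $A$ sums to $M$. So $A$ acts as $M$ on the constant functions, and it preserves their orthogonal complement $Z=\{v:\sum_g v(g)=0\}$. Thus $A=M\oplus B$ with $B=A|_Z$, and
$$
t(A)=t(M)+t(B),\qquad r:=\|B\|_F^2=d-\|M\|_F^2 .
$$

**Step 3: count one eigenspace.** The group $G$ acts unitarily on $Z$ by $(R_av)(g)=v(ga)$. It fixes no nonzero vector, because a fixed function is constant. Since $A_{ga,ha}=A_{g,h}$, this action commutes with $B$, and hence with $B^*B$. It therefore preserves the eigenspace $W$ of $B^*B$ for the largest eigenvalue $\|B\|_{\rm op}^2$. A minimal nonzero invariant subspace of $W$ is a nontrivial irreducible representation, so $\dim W\ge D$. Hence
$$
D\,\|B\|_{\rm op}^2\le\operatorname{tr}(B^*B)=r. \tag{4}
$$

By (3) and (4), $|t(B)|\le r^{3/2}/\sqrt D$, which proves (2). Inequality (1) follows because $r\le d$ and, by (3), $|t(M)|\le d\,\|M\|_{\rm op}^3$. ∎

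**Remark.** The case $d=1$ of (1) already contains Gowers's bound on product-free sets [G1]. Suppose that $S\subset G$ has density $\alpha\in(0,1)$ and contains no solution of $xy=z$. Take $\psi=(\alpha-1_S)/\sqrt{\alpha(1-\alpha)}$. Then $M=0$, and pairwise independence of $x,y,xy$ gives $t(A)=(\alpha/(1-\alpha))^{3/2}$. So (1) yields $\alpha<D^{-1/3}$. Any proof of the full theorem must therefore prove this bound, and the argument above treats every $d$ with no more steps than it needs for $d=1$.

## 3. The equality cases

Put $\varphi=\psi-M$. Under the hypothesis of Theorem 1,
$$
I=M^*M+\mathbb E_x\,\varphi(x)^*\varphi(x),
$$
so $\|M\|_{\rm op}\le1$. We show that, for $d\le D$, the right side of (2) is the exact minimum of $\Delta$ for every possible mean. As in [MR, Theorem 4], the minimum is over functions that are unitary in expectation, and the minimizers need not take unitary values.

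**Proposition 2.**

(a) *Under the hypothesis of Theorem 1, equality holds in (2) if and only if*
$$
\psi(x)=M+V^*\rho(x)V \tag{5}
$$
*for some nontrivial irreducible unitary representation $\rho$ of dimension $D$ and some $V\in\mathbb C^{D\times d}$.*

(b) *If $d\le D$, then every $d\times d$ matrix $M$ with $\|M\|_{\rm op}\le1$ is the mean of a function of the form (5) that satisfies the hypothesis.*

*Proof.* The matrix with all blocks equal to $M/|G|$ is $M\oplus0$, so $0\oplus B$ has blocks $\varphi(gh^{-1})/|G|$. The computations of Section 2 therefore give
$$
r=\mathbb E_x\|\varphi(x)\|_F^2,\qquad t(B)=\mathbb E_{x,y}\operatorname{tr}\big(\varphi(xy)^*\varphi(x)\varphi(y)\big).
$$

(a) Suppose that (5) holds, and put $c=\|V\|_F^2/D$. By Schur's lemma, $\mathbb E_x\,\rho(x)^*VV^*\rho(x)=cI$. Hence
$$
\mathbb E_x\,\varphi(xy)^*\varphi(x)=c\,\varphi(y)^*. \tag{6}
$$
This gives $t(B)=cr$. Taking the trace of (6) at $y=1$ gives $r=c^2D$. So $t(B)=r^{3/2}/\sqrt D$, which is equality in (2).

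Conversely, suppose that $\operatorname{Re}t(B)=r^{3/2}/\sqrt D$. If $r=0$, take $V=0$. Otherwise put $s=\|B\|_{\rm op}>0$. Then (3) and (4) force $r=s^2D$. So $\dim W=D$ and $B^*B=s^2P$, where $P$ is the orthogonal projection of $Z$ onto $W$. The assumed equality now reads $\operatorname{Re}\operatorname{tr}(PB)=sD$, and therefore
$$
\|B-sP\|_F^2=s^2D-2s^2D+s^2D=0.
$$

Let $J$ be a matrix whose columns form an orthonormal basis of $W$, and write $J_g$ for its $d\times D$ blocks. Then $R_aJ=J\rho(a)$ for a unitary representation $\rho$. By Step 3, $\rho$ is nontrivial and irreducible, since its dimension is $D$. Comparing blocks gives $J_a=J_1\rho(a)$. The $(x,1)$ block of the identity $0\oplus B=sJJ^*$ now gives
$$
\varphi(x)=s|G|\,J_1\rho(x)J_1^*,
$$
which is (5) with $V=\sqrt{s|G|}\,J_1^*$.

(b) Fix $\rho$ as in (a). Since $\mathbb E_x\rho(x)=0$, the function (5) has mean $M$. The derivation of (6) applies to any $V$, and at $y=1$ it gives
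$$
\mathbb E_x\,\psi(x)^*\psi(x)=M^*M+cV^*V.
$$
Put $r=\operatorname{tr}(I-M^*M)$. If $r=0$, then $M$ is unitary and we take $V=0$. Otherwise, since $d\le D$, we can choose $V$ with $V^*V=\sqrt{D/r}\,(I-M^*M)$. Then $c=\sqrt{r/D}$, and the hypothesis holds. ∎

## 4. Approximate homomorphisms

Corollary 1 and Theorem 2 of [MR] are deduced from the statement (1). Their Theorem 3 instead uses an intermediate estimate from the Fourier proof. Our argument recovers that theorem as well, in a two-sided form.

**Corollary 3.** *Let $H$ be a finite group and let $f:G\to H$ be any function. For independent uniform $x,y,z\in G$,*
$$
\Big|\Pr[f(xy)=f(x)f(y)]-\Pr[f(z)=f(x)f(y)]\Big|
\le\sum_{\sigma}\frac{d_\sigma^2}{|H|}\min\Big(1,\sqrt{d_\sigma/D}\Big),
$$
*where $\sigma$ runs over the inequivalent irreducible unitary representations of $H$ and $d_\sigma=\dim\sigma$.*

*Proof.* Form $A_\sigma=M_\sigma\oplus B_\sigma$ from $\psi=\sigma\circ f$. By the formula for the regular character, $|H|^{-1}\sum_\sigma d_\sigma\operatorname{tr}\sigma(a)$ equals $1$ if $a=1$ and $0$ otherwise. So the two probabilities are
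$$
\frac1{|H|}\sum_\sigma d_\sigma\, t(A_\sigma)\qquad\text{and}\qquad\frac1{|H|}\sum_\sigma d_\sigma\, t(M_\sigma),
$$
and their difference is $|H|^{-1}\sum_\sigma d_\sigma t(B_\sigma)$.

The formula $(A_\sigma v)(g)=\mathbb E_x\,\psi(x)v(x^{-1}g)$ shows that $A_\sigma$ is an average of unitary operators, so $\|B_\sigma\|_{\rm op}\le1$. Together with (3) and (4), this gives $|t(B_\sigma)|\le d_\sigma\min(1,\sqrt{d_\sigma/D})$. ∎

If $p$ is the distribution of $f(x)$, then Cauchy–Schwarz gives
$$
\Pr[f(z)=f(x)f(y)]=\sum_a p(a)\sum_b p(b)p(ab)\le\sum_b p(b)^2.
$$
So Corollary 3 implies [MR, Theorem 3].

## References

[BNP] L. Babai, N. Nikolov and L. Pyber, *Product growth and mixing in finite groups*, Proc. SODA 2008.

[DOT] M. De Chiffre, N. Ozawa and A. Thom, *Operator algebraic approach to inverse and stability theorems for amenable groups*, arXiv:1706.04544.

[G1] W. T. Gowers, *Quasirandom groups*, Combin. Probab. Comput. 17 (2008); arXiv:0710.3877.

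[G2] W. T. Gowers, *Generalizations of Fourier analysis, and how to apply them*, Bull. Amer. Math. Soc. 54 (2017); arXiv:1608.04127.

[GH] W. T. Gowers and O. Hatami, *Inverse and stability theorems for approximate representations of finite groups*, Sb. Math. 208 (2017), 1784–1817; arXiv:1510.04085.

[H] *Hilbertian Kahane–Salem–Zygmund inequalities: extremizers and quantitative gaps*, arXiv:2608.08246.

[MiR] T. Mittal and S. Roy, *Derandomized non-abelian homomorphism testing in low soundness regime*, arXiv:2405.18998.

[MR] C. Moore and A. Russell, *Approximate representations and approximate homomorphisms*, arXiv:1009.6230; journal version in SIAM J. Discrete Math. 29 (2015). Theorem numbers refer to the preprint.

[SX] P. Sarnak and X. Xue, *Bounds for multiplicities of automorphic representations*, Duke Math. J. 64 (1991), 207–227.
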